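\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ints}{\mathbb Z}
\newcommand{\rats}{\mathbb Q}
\newcommand{\complex}{\mathbb C}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\newcommand{\hC}{h_{\mathrm{Col}}}

\begin{document}

\title{On the error in Colmez's product formula for arbitrary CM fields}
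\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colmez's conjectural product formula for CM periods is known for Dirichlet characters, by work of Colmez and Obus, and for rational-valued characters, as a consequence of the averaged Colmez formula. We prove it for every CM field $E$ up to an explicit error. The error is at most an invariant of $\zeta_E$ times the uniform distance from the class function in question to these known cases. This gives the conjectured formula for the Faltings height with a square-root saving in the dimension for almost all CM types of any CM field, and with a power saving or better for all CM types in certain non-abelian families. The proof applies the usual product formula to a Wronskian of theta functions taken along an eigendirection of the complex multiplication.
\end{abstract}

\section{Introduction}\label{Sintro}
The logarithms of the absolute values of a nonzero algebraic number add up to zero. In \cite{Co93}, Colmez conjectured that the same is true for the periods of an abelian variety with complex multiplication, once the divergent sum over the finite places has been regularized. For CM fields abelian over $\rats$ he proved this up to a rational multiple of $\log 2$, and Obus (\cite{Ob}) showed that the multiple is zero. Yang (\cite{Ya}) treated the first non-abelian fields. Andreatta, Goren, Howard and Madapusi Pera (\cite{AGHM}), and Yuan and Zhang (\cite{YZ}), then proved the resulting formula for Faltings heights on average over the CM types of a field, and further cases were deduced from this in \cite{BM}, \cite{YY} and \cite{Pa}. All of these results involve only Dirichlet characters and rational-valued Artin characters. In this paper we prove a form of the product formula, with an error term, that applies to all characters.

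Let $c$ be complex conjugation. Let $\mc{CM}^0$ be the space of class functions $a: G_\rats \to \rats$ that factor through the Galois group of a Galois CM field and for which $a(x)+a(cx)$ is constant. Then $\mc{CM}^0\otimes\complex$ has a basis consisting of $1$ and the irreducible characters $\chi$ that are \emph{odd}, meaning $\chi(cx)=-\chi(x)$. Let $Z(\cdot,s)$ be the linear extension of $\chi\mapsto L'(\chi,s)/L(\chi,s)$, let $a^*(x)=a(x^{-1})$, and let $ht$ be Colmez's height (recalled in \S\ref{Speriods}). The conjecture asserts the vanishing of
\begin{equation}\label{Edefect}
D(a):=ht(a)-Z(a^*,0).
\end{equation}

For a CM field $E$ of degree $n$, with root discriminant $\rd(E)$ and Euler--Kronecker constant $\gamma_E$, put
\begin{equation}\label{Edelta}
\delta(E)=\frac12\log\frac{\rd(E)}{2\pi e^{\gamma}}+\frac{\gamma_E-\gamma+\frac32}{n}.
\end{equation}
Apart from the contribution of a possible Siegel zero, $\delta(E)\le 38\log\rd(E)$ (Lemma \ref{Ldelta}). Suppose $E$ is Galois with group $G$. Let $\mc K(G)$ be the complex span of the constants, the odd characters of degree one, and the odd class functions $f$ such that $f(x^k)=f(x)$ for all $k$ prime to $|G|$. Our main theorem (Theorem \ref{Tmain}) is that
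\begin{equation}\label{Emain}
|ht(a)-Z(a^*,0)|\ \le\ 2\,\delta(E)\min_{f\in\mc K(G)}\ \max_{x\in G}|a(x)-f(x)|
\end{equation}
for every $a\in\mc{CM}^0\otimes\complex$ factoring through $G$. If $G$ is abelian, the right hand side is zero, and (\ref{Emain}) is the theorem of Colmez and Obus, which we use as an input. The point of (\ref{Emain}) is that the values $a(1)$ and $a(c)$ can always be matched by $f$. Thus the error for an irreducible character does not involve its degree, although the logarithm of its conductor is, on average, its degree times $\log\rd(E)$.

Write $\hF(\Phi)$ for the Faltings height attached to a CM type $\Phi$ of a field $E$ of degree $2g$, and $\hC(\Phi)$ for its conjectured value. The natural scale for these numbers is $g\log\rd(E)$. The averaged formula says that $\hF-\hC$ has mean zero. We show (Corollary \ref{Cvariance}) that, for any $E$ with $g\geq 2$,
\begin{equation}\label{Evariance}
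\frac1{2^g}\sum_\Phi|\hF(\Phi)-\hC(\Phi)|^2\le 2g\,\delta(E)^2 .
\end{equation}
When the Galois group has small character ratios, there is a saving for \emph{every} CM type (Corollary \ref{Cheights}). For the group $A_m\times\ints/2$, for instance, the saving is exponential in $m$. The earlier unconditional upper bounds for individual heights (\cite{Ts}, \cite{We}) combine the averaged formula with a lower bound of Bost. They have constants depending on $g$, and give no saving of this kind.

We do not prove Colmez's conjecture in full. The cases in which (\ref{Emain}) gives exact equality are formal consequences of \cite{Ob}, \cite{AGHM} and \cite{YZ}, and what is new is the estimate in all remaining cases. For groups whose character ratios are close to $1$, such as dihedral groups, the error can be as large as the conductor term.

Our argument is a determinant argument from transcendence theory, in which the leading terms cancel and the next terms are computed exactly. The use of $p$-curvature to control denominators goes back to \cite{CC} and \cite{Bo}, and densities of primes enter in \cite{He}. Our estimate at a fixed prime is in the spirit of $p$-adic Fourier theory (\cite{ST}). Euler--Kronecker constants arise in a similar way from Vandermonde determinants in \cite{BFS}, and heights attached to pairs of embeddings are studied in \cite{Zh}. Valuations of theta derivatives are also estimated in the preprint \cite{Li}, for a different purpose. We use nothing from it, and assume no form of the Riemann hypothesis.

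In \S\ref{Speriods}, we recall Colmez's results and show that $D$ vanishes on $\mc K(G)$. In \S\ref{Sderivation}, we express $ht$ in terms of the length of an invariant derivation. In \S\ref{Swronskian}, we use a Wronskian to bound $D$ from one side. We deduce (\ref{Emain}) in \S\ref{Sfinish}, and the results on Faltings heights in \S\ref{Sheights}. The $p$-adic and analytic estimates are deferred to \S\ref{Scomputations}.

\subsection{Conventions}
We regard $\ol\rats$ as a subfield of $\complex$, and fix an embedding $\ol\rats\hookrightarrow\complex_p$ for each prime $p$, with $v_p(p)=1$. Frobenius elements are arithmetic. For a number field $E$ of degree $n$, we write $H_E$ for the set of its embeddings in $\ol\rats$, and $\pi_E(x)$ for the number of fixed points of $x\in G_\rats$ on $H_E$. The absolute value of its discriminant is $d_E=\rd(E)^n$. We set $\gamma_E=\lim_{s\to1}(\zeta_E'(s)/\zeta_E(s)+1/(s-1))$, so that $\gamma=\gamma_\rats$ is Euler's constant. The average of a locally constant function $f$ on $G_\rats$ under conjugation is $f^0$.

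\section{Periods and heights}\label{Speriods}
This section collects what we need about the two sides of the product formula. Write $Z(a,s)=-\sum_pZ_p(a,s)\log p$ for the decomposition coming from the Euler product. Let $\mu(a)=\sum_p\mu_p(a)\log p$ be the linear extension of the logarithm of the Artin conductor. The constant function $1$ has $Z(1,0)=\log2\pi$. For odd $f$, the functional equation gives
\begin{equation}\label{Efunctional}
Z(f,1)+Z(f^*,0)+\mu(f)=f(1)(\gamma+\log2\pi).
\end{equation}

Let $E$ be a CM field of degree $n=2g$, and let $\Phi\subset H_E$ be a CM type. Let $X$ be an abelian variety with complex multiplication by $\mc O_E$, such that the characters of $E$ on $H^0(X,\Omega^1)$ are the elements of $\Phi$. We take $X$ and its endomorphisms to be defined over a Galois number field $K$ containing the conjugates of $E$, over which $X$ extends to an abelian scheme $\mc X/\mc O_K$. The symbol $\avg_\sigma$ denotes the average over $\sigma\in H_K$.

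For $\tau\in H_E$, let $\omega_\tau\in H^1_{DR}(X)$ be a nonzero eigenvector with character $\tau$. Let $v_p(\omega_\tau^\sigma)$ be the valuation of its conjugate with respect to the lattice $H^1_{DR}(\mc X^\sigma/\mc O_K)$, so that primitive vectors have valuation $0$. Put
$$\nu_\tau=\avg_\sigma\sum_pv_p(\omega_\tau^\sigma)\log p .$$
Let $a_{\tau,\Phi}(x)$ be $1$ if $x\tau\in\Phi$ and $0$ otherwise. By \cite[Lemme II.2.9, Th\'eor\`eme II.2.10]{Co93}, there is a unique linear map $ht:\mc{CM}^0\to\mathbb R$ such that, for all such data and any nonzero $u_\sigma\in H_1(X^\sigma(\complex),\rats)$,
\begin{equation}\label{Eht}
2\,ht(a^0_{\tau,\Phi})=\log2\pi+\avg_\sigma\log\left|\frac{\int_{u_\sigma}\omega^\sigma_\tau}{\int_{u_\sigma}\omega^\sigma_{c\tau}}\right|-\nu_\tau+\nu_{c\tau}.
\end{equation}
In particular $ht(1)=\log2\pi$, so $D(1)=0$. Note that $D$ is real on $\mc{CM}^0$.

Let $A_\Phi=\sum_{\tau\in\Phi}a_{\tau,\Phi}$. By the same theorem, the stable Faltings height of $X$, in Colmez's normalization, is $\hF(\Phi)=-ht(A^0_\Phi)-\frac12\mu(A^0_\Phi)$. Its conjectured value is $\hC(\Phi)=-Z(A^0_\Phi,0)-\frac12\mu(A^0_\Phi)$. Since $A_\Phi^*=A_\Phi$, we have
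\begin{equation}\label{Edifference}
\hF(\Phi)-\hC(\Phi)=-D(A^0_\Phi).
\end{equation}

Now let $Y$ be the dual of $X$, with model $\mc Y$, and let $\mc O_E$ act on it by the dual endomorphisms. Fix $\psi\in H_E\setminus\Phi$, and let $\partial\neq0$ be the image of $\omega_\psi$ in $H^1(X,\mc O_X)=\Lie Y$. We view $\partial$ as an invariant derivation on $Y$. By Cartier duality, each $u\in T_p(X^\sigma)$ gives a homomorphism $e_u$ from the formal group of $\mc Y^\sigma$ to $\hat{\mathbb G}_m$, defined over $\mc O_{\complex_p}$. Up to sign, $(\partial^\sigma e_u)(0)$ is the image in $\complex_p$ of the $p$-adic period $\int_u\omega_\psi^\sigma\in\mathbf B_{DR}^+$ (\cite{Cm}, \cite{Co92}). Let $\Omega_{p,\sigma}$ be its value at a generator $u$ of $T_p(X^\sigma)$ over $\mc O_E\otimes\ints_p$. Colmez's formula for the valuations of periods (\cite[Th\'eor\`eme II.1.1]{Co93}, see also \cite[\S8]{HS}) gives
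\begin{equation}\label{Elocal}
\avg_\sigma\big(v_p(\Omega_{p,\sigma})-v_p(\omega_\psi^\sigma)\big)=Z_p(a^0_{\psi,\Phi},1)-\mu_p(a^0_{\psi,\Phi}).
\end{equation}

\begin{proposition}\label{Pknown}
For every CM field $E$, the map $D$ vanishes on $x\mapsto\pi_E(x)-\pi_E(cx)$. If $E$ is Galois with group $G$, then $D$ vanishes on $\mc K(G)$.
\end{proposition}

\begin{proof}
The averaged formula (\cite[Theorem A]{AGHM}, \cite[Theorem 1.1]{YZ}) states that (\ref{Edifference}) sums to zero over the CM types of $E$. The average of $A_\Phi(x)$ over these types is $\frac14(n+\pi_E(x)-\pi_E(cx))$. This proves the first assertion (cf.\ \cite[\S2]{YY}).

By \cite{Co93} and \cite{Ob}, $D$ vanishes on the odd characters of degree one. Let $f$ be an odd class function with $f(x^k)=f(x)$ for $k$ prime to $|G|$. By Artin's theorem (\cite[\S13.1]{Se}), $f$ is a linear combination of the functions $\pi_F$ for subfields $F\subseteq E$. Since $2f(x)=f(x)-f(cx)$, it is also a combination of the functions $\pi_F(x)-\pi_F(cx)$. Such a function is zero if $F$ is totally real. Otherwise $F$ is a CM field, and the first assertion applies.
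\end{proof}

\section{Wronskians}\label{Smain}
Keep the notation of \S\ref{Speriods}. In \S\ref{Sderivation} and \S\ref{Swronskian} we assume $g\ge2$, we fix $\Phi$ and $\psi\notin\Phi$, and we write
$$a=a^0_{\psi,\Phi},\qquad b=a+\frac{\pi_E}{n},\qquad \beta=\frac12+\frac1n .$$
Thus $a(1)=0$, the mean of $b$ is $\beta$, and $b(x)$ is the proportion of $\sigma\in H_K$ for which $x\sigma\psi\in\sigma\Phi\cup\{\sigma\psi\}$.

\subsection{The length of the derivation}\label{Sderivation}
After enlarging $K$, choose an ample line bundle $L$ on $Y$ whose Rosati involution induces complex conjugation on $E$. Let $H_\sigma$ be the Hermitian form of $L^\sigma$ on $\Lie Y^\sigma(\complex)$, and put $\ell_\sigma=\pi H_\sigma(\partial^\sigma,\partial^\sigma)$.

\begin{lemma}\label{Llength}
We have
$$\frac12\avg_\sigma\log\ell_\sigma=ht(a)-\frac12\log2\pi+\nu_\psi+\frac12\log\rd(E)+\frac1n\log h^0(L).$$
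\end{lemma}

\begin{proof}
Let $M=H^1_{DR}(\mc X/\mc O_K)$, so that $M^\vee=H^1_{DR}(\mc Y/\mc O_K)$. These are invertible $\mc O_E\otimes\mc O_K$-modules. Indeed, their fiber at a prime with residue field $k$ is the reduction of a Dieudonn\'e module, which is free of rank one over $\mc O_E\otimes W(k)$.

The De Rham Chern class of $L$ is an alternating form $[\ ,\ ]$ on $M$ with $[\alpha x,y]=[x,\ol\alpha y]$ for $\alpha\in\mc O_E$. The associated map $M\to M^\vee$ is $\pm\lambda^*$, where $\lambda:Y\to X$ is the polarization. We have $\ker\lambda=Y[\mf c]$ for an ideal $\mf c\subseteq\mc O_E$ of norm $h^0(L)^2$. If $\alpha\in\mf c$ generates $\mf c\otimes\ints_p$, then the action of $\alpha$ on $Y$ is $\lambda$ followed by an isogeny of degree prime to $p$. Hence $\lambda^*M=\mf cM^\vee$.

Let $\mf d$ be the different of $E$. Locally on $\mc O_K$, identify $M$ with $\mf d^{-1}\otimes\mc O_K$ and $M^\vee$ with $\mc O_E\otimes\mc O_K$, paired by the trace. If $(\alpha_i)$ is a basis of $\mc O_E$ with dual basis $(\alpha_i')$, then the idempotent of $E\otimes K$ belonging to $\psi$ is
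$$\varepsilon_\psi=\sum_i\alpha_i'\otimes\psi(\alpha_i)=\sum_i\alpha_i\otimes\psi(\alpha_i').$$
So the $\psi$-eigenlattices of $M$ and $M^\vee$ are generated by $\varepsilon_\psi$ and $\psi(\mf d)\varepsilon_\psi$, respectively. It follows that $[\ ,\ ]$ maps the product of the $\psi$- and $c\psi$-eigenlattices of $M$ onto $\psi(\mf{cd})\mc O_K$. The product formula for $[\omega_\psi,\omega_{c\psi}]\in K^\times$ now reads
\begin{equation}\label{Epairing}
\avg_\sigma\log\big|[\omega^\sigma_\psi,\omega^\sigma_{c\psi}]\big|=\nu_\psi+\nu_{c\psi}+\frac1n\log\big(d_E\,h^0(L)^2\big).
\end{equation}

On $M\otimes_\sigma\complex=H_1(Y^\sigma(\complex),\complex)$, the form $[\ ,\ ]$ is $\pm2\pi i$ times the bilinear extension of $\operatorname{Im}H_\sigma$. Let $z=\omega_\psi^\sigma$. Its complex conjugate $\ol z$ is a multiple of $\omega^\sigma_{c\psi}$, and so maps to zero in $\Lie Y^\sigma$. The real vectors $z+\ol z$ and $i(z-\ol z)$ therefore map to $\partial^\sigma$ and $i\partial^\sigma$, which gives $\ell_\sigma=|[z,\ol z]|$. The two real structures given by $H_1(Y^\sigma(\complex),\mathbb R)$ and $H^1(X^\sigma(\complex),\mathbb R)$ differ by the factor $2\pi i$, so the periods of $z$ and $\ol z$ along $u_\sigma$ have the same absolute value. Hence
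$$\ell_\sigma=\big|[\omega^\sigma_\psi,\omega^\sigma_{c\psi}]\big|\cdot\left|\frac{\int_{u_\sigma}\omega^\sigma_\psi}{\int_{u_\sigma}\omega^\sigma_{c\psi}}\right|.$$
The lemma follows from (\ref{Eht}) and (\ref{Epairing}).
\end{proof}

\subsection{A one-sided bound}\label{Swronskian}
The next proposition is the heart of the paper. Its proof uses Proposition \ref{Ptotal} below.

\begin{proposition}\label{Poneside}
If $\psi\notin\Phi$, then $D(a^0_{\psi,\Phi})\ge-\delta(E)$.
\end{proposition}

\begin{proof}
Extend $L$ to a line bundle $\mc L$ on $\mc Y$. Give each $L^\sigma$ a metric in which a section of its $m$th power, viewed as a theta function $\theta$, has norm $|\theta(z)|e^{-\pi mH_\sigma(z,z)/2}$. We will let $m\to\infty$, with everything else fixed. Put $N=h^0(L^m)=m^gh^0(L)$. Since $g\ge2$, we have $m=o(N)$.

The ring $\bigoplus_mH^0(Y,L^m)$ is generated over $K$ by finitely many homogeneous elements, which we may take to be integral. Choosing monomials in them, we obtain a basis $s_1,\dots,s_N$ of $H^0(Y,L^m)$ consisting of sections of $\mc L^m$ whose archimedean sup norms are at most $C^m$, with $C$ independent of $m$. Let
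$$W=\det\big(\partial^js_i\big)_{1\le i\le N,\ 0\le j<N},$$
computed in any local trivialization. Multiplying $N$ functions by $u$ multiplies their Wronskian by $u^N$, so $W$ is a well-defined section of $L^{mN}$.

We claim that $W\ne0$. The Zariski closure of $\exp(\complex\partial)$ in $Y(\complex)$ is a nonzero abelian subvariety stable under $\mc O_E$. It is all of $Y(\complex)$, since $H_1(Y(\complex),\rats)$ has dimension one over $E$. So the $s_i$ pull back to linearly independent entire functions on $\complex\partial$, and the claim follows.

Torsion points are Zariski dense, so there is a torsion point $y$, defined over some finite extension $K'/K$, with $W(y)\ne0$. The height attached to the metrized bundle $\mc L$ is bounded on torsion points. The product formula therefore gives
\begin{equation}\label{Eproduct}
\frac1{[K':\rats]}\sum_{\sigma'\in H_{K'}}\Big(\log\|W(y)^{\sigma'}\|-\sum_pv_p\big(W(y)^{\sigma'}\big)\log p\Big)=O(mN)=o(N^2).
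\end{equation}
We bound each term in a way that depends only on $\sigma=\sigma'|_K$.

For the archimedean term, lift $y^{\sigma'}$ to $z_0\in\Lie Y^\sigma(\complex)$, let $\theta_i$ be the theta function of $s_i^\sigma$, and set
$$f_i(t)=\theta_i(z_0+t\partial^\sigma)\exp\Big(-\pi mH_\sigma(t\partial^\sigma,z_0)-\frac{\pi m}2H_\sigma(z_0,z_0)\Big).$$
These functions are entire, they satisfy $|f_i(t)|\le C^me^{m\ell_\sigma|t|^2/2}$, and $\|W(y)^{\sigma'}\|=|\det(f_i^{(j)}(0))|$. Cauchy's estimate on the circle $|t|^2=j/(m\ell_\sigma)$ gives
$$|f_i^{(j)}(0)|\le C^m\,j!\,(em\ell_\sigma/j)^{j/2},$$
where the last factor is read as $1$ when $j=0$. Since $\sum_{j<N}(j\log j-j)=\frac{N^2}2(\log N-\frac32)+o(N^2)$, expanding the determinant yields
\begin{equation}\label{Earch}
\log\|W(y)^{\sigma'}\|\le\frac{N^2}{2}\Big(\frac12\Big(\log N-\frac32\Big)+\frac12\log m+\frac12\log\ell_\sigma+o(1)\Big).
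\end{equation}

For the term at $p$, trivialize $\mc L$ near the reduction of $y^{\sigma'}$, so that the $s_i$ become regular functions on the model. Column operations allow us to replace $(\partial^\sigma)^j$ by $Q_j(\partial^\sigma)$, for any monic polynomials $Q_j\in\complex_p[T]$ of degree $j$. Thus $v_p(W(y)^{\sigma'})\ge\sum_{j<N}v_p(Q_j(\partial^\sigma))$, in the notation of \S\ref{Spolynomials}. By Proposition \ref{Ptotal}, for any $\epsilon>0$, the average over $\sigma'$ of $\sum_pv_p(W(y)^{\sigma'})\log p$ is at least
\begin{equation}\label{Efinite}
\frac{N^2}2\Big(\beta\Big(\log N-\frac32\Big)+\nu_\psi-\mu(a)-Z(b-\beta,1)-\epsilon+o(1)\Big).
\end{equation}

Insert (\ref{Earch}) and (\ref{Efinite}) in (\ref{Eproduct}), and apply Lemma \ref{Llength}. As $\frac12\log m+\frac1n\log h^0(L)=\frac1n\log N$, the multiples of $\log N$ cancel. Letting $m\to\infty$ and then $\epsilon\to0$, we are left with
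$$0\le ht(a)-\frac12\log2\pi+\frac12\log\rd(E)+\frac3{2n}+\mu(a)+Z(b-\beta,1).$$
Now $Z(b-\beta,1)=Z(a-\frac12,1)+(\gamma_E-\gamma)/n$. The function $a-\frac12$ is odd and takes the value $-\frac12$ at the identity, so (\ref{Efunctional}) gives
$$\mu(a)+Z\big(a-\tfrac12,1\big)=-Z(a^*,0)-\frac\gamma2 .$$
The inequality becomes $0\le D(a)+\delta(E)$.
\end{proof}

\subsection{Bounding the error in the product formula}\label{Sfinish}
The bound in Proposition \ref{Poneside} does not depend on $\Phi$, and we now let $\Phi$ vary. Fix a CM type $\{\tau_1,\dots,\tau_g\}$ of $E$. Let $f_{ij}(x)$ be $\frac12$ if $x\tau_i=\tau_j$, be $-\frac12$ if $x\tau_i=c\tau_j$, and be $0$ otherwise. Put $w_{ij}=D(f_{ij}^0)\in\mathbb R$. A CM type $\Phi$ corresponds to a vector of signs $(\kappa_j)$, where $\kappa_j=1$ exactly when $\tau_j\in\Phi$, and
\begin{equation}\label{Esigns}
a_{\tau_i,\Phi}=\frac12+\sum_j\kappa_jf_{ij},\qquad a_{c\tau_i,\Phi}=\frac12-\sum_j\kappa_jf_{ij}.
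\end{equation}

\begin{corollary}\label{Crows}
Suppose $g\ge2$. For every $i$, we have $w_{ii}=0$ and $\sum_j|w_{ij}|\le\delta(E)$. In particular, $|D(a^0_{\tau,\Phi})|\le\delta(E)$ for every CM type $\Phi$ and every $\tau\in H_E$.
\end{corollary}

\begin{proof}
We have $f_{ii}^0(x)=(\pi_E(x)-\pi_E(cx))/2n$, so $w_{ii}=0$ by Proposition \ref{Pknown}. Choose $\Phi$ with $\kappa_i=-1$ and with $\kappa_jw_{ij}\le0$ for all $j$. Then $\tau_i\notin\Phi$ and $D(a^0_{\tau_i,\Phi})=-\sum_j|w_{ij}|$, so Proposition \ref{Poneside} gives the second assertion. The last one follows from (\ref{Esigns}).
\end{proof}

\begin{theorem}\label{Tmain}
Let $E$ be a Galois CM field with group $G$. For all $a\in\mc{CM}^0\otimes\complex$ factoring through $G$ and all $f\in\mc K(G)$, we have
$$|ht(a)-Z(a^*,0)|\le2\,\delta(E)\max_{x\in G}|a(x)-f(x)|.$$
\end{theorem}

\begin{proof}
By Proposition \ref{Pknown}, we may replace $a$ by $a-f$ and assume $f=0$. Suppose $g\geq2$. Identify $H_E$ with $G$, and take $\tau_1=1$. Then $a$ differs by a constant from $\sum_j(a(\tau_j)-a(c\tau_j))f_{1j}$. Averaging under conjugation, we obtain
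$$D(a)=\sum_j\big(a(\tau_j)-a(c\tau_j)\big)w_{1j},$$
and the theorem follows from Corollary \ref{Crows}.

If $g=1$, then $D(a)=0$, and we need only check that $\delta(E)\geq0$. By the Chowla--Selberg formula and (\ref{Efunctional}), $\delta(E)-\frac34$ is the height of an elliptic curve with complex multiplication by $\mc O_E$, in Deligne's normalization $\hF+\frac12\log 2\pi$. The minimum of this height over all elliptic curves is $-0.7487\ldots$ (\cite{De}).
\end{proof}

\begin{remark}\label{Rshort}
The full conjecture would follow if $\delta(E)$ could be made arbitrarily small by enlarging $E$. This is not possible: $\zeta_E$ has $\gg n$ nontrivial zeros of bounded height, so (\ref{Ezeros}) below keeps $\delta(E)$ away from $0$ as $n\to\infty$.
\end{remark}

\subsection{Faltings heights}\label{Sheights}

\begin{corollary}\label{Cvariance}
Let $E$ be any CM field of degree $2g\ge4$. Then $|\hF(\Phi)-\hC(\Phi)|\le g\,\delta(E)$ for every CM type $\Phi$, and (\ref{Evariance}) holds. In particular, for $t>0$, all but a proportion at most $2/t^2$ of the CM types satisfy
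$$|\hF(\Phi)-\hC(\Phi)|\le t\sqrt g\,\delta(E).$$
\end{corollary}

\begin{proof}
By (\ref{Esigns}), $D(A_\Phi^0)=\sum_{i,j}\kappa_i\kappa_jw_{ij}$. By Corollary \ref{Crows}, this is at most $g\,\delta(E)$ in absolute value, and its mean square is
$$\sum_{i<j}(w_{ij}+w_{ji})^2\le2\sum_{i,j}w_{ij}^2\le2g\,\delta(E)^2 .$$
Now use (\ref{Edifference}) and Chebyshev's inequality.
\end{proof}

Let $G$ be the group of a Galois CM field. For a character $\chi$ of $G$, let $\chi^\natural$ be the average of its Galois conjugates. If $\chi$ is odd, then $\chi^\natural\in\mc K(G)$. Set
$$\varrho(G)=\max_{\chi}\ \max_{x\in G}\frac{|\re\chi(x)-\chi^\natural(x)|}{\chi(1)},$$
where $\chi$ runs over the odd irreducible characters of degree greater than one. If there are none, set $\varrho(G)=0$.

\begin{corollary}\label{Cheights}
Let $E$ be a Galois CM field with group $G$. For every CM subfield $E'\subseteq E$, of degree $2g'$, and every CM type $\Phi$ of $E'$, we have
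$$|\hF(\Phi)-\hC(\Phi)|\le g'\varrho(G)\,\delta(E).$$
\end{corollary}

\begin{proof}
Let $\xi$ be the vector in the permutation representation on $H_{E'}$ that equals $1$ on $\Phi$ and $-1$ elsewhere. Then $A_\Phi(x)=\frac{g'}2+\frac14\langle x\xi,\xi\rangle$. Only odd characters $\chi$ occur in the isotypic decomposition $\xi=\sum\xi_\chi$, and $\sum\|\xi_\chi\|^2=2g'$. By Schur's lemma, and because $A^0_\Phi$ is real,
$$A^0_\Phi=\frac{g'}2+\frac14\sum_\chi\|\xi_\chi\|^2\,\frac{\re\chi}{\chi(1)} .$$
So $A_\Phi^0$ lies within uniform distance $g'\varrho(G)/2$ of $\mc K(G)$. Apply Theorem \ref{Tmain} and (\ref{Edifference}).
\end{proof}

\begin{example}
Let $E=F(\sqrt{-1})$, where $F$ is totally real and Galois with group $A_m$, $m\ge5$. An irreducible character of $A_m$ that is not rational is one of the two constituents of the character of $S_m$ attached to a self-conjugate Young diagram. If the diagram has diagonal hook lengths $h_1,\dots,h_r$ and has $T$ standard tableaux, then $\chi(1)=T/2$ and $|\chi-\chi^\natural|\le\frac12\sqrt{h_1\cdots h_r}$. Here $r\le\sqrt m$. The diagram can be dismantled by removing, at each step, either a diagonal corner or a symmetric pair of corners. Each pair can be numbered in either order, so $T\ge2^{(m-r)/2}$. Hence $\varrho(G)\le2^{-m/2}(2m)^{\sqrt m/2}$.

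The only quadratic subfield of $E$ is $\rats(\sqrt{-1})$, whose zeta function has no zero in $(0,1)$. By Lemma \ref{Ldelta}, every CM type of every CM subfield of $E$ satisfies
$$|\hF(\Phi)-\hC(\Phi)|\le38\cdot2^{-m/2}(2m)^{\sqrt m/2}\cdot g'\log\rd(E).$$
\end{example}

\begin{example}
Let $G=(\mathbb F_q\rtimes C)\times\langle c\rangle$, where $q$ is prime and $C\subseteq\mathbb F_q^\times$ has order $k>1$. The irreducible characters of degree greater than one have degree $k$ and vanish outside $\mathbb F_q\times\langle c\rangle$. Their values on $\mathbb F_q\setminus\{0\}$ are Gauss periods. Expanding these in Gauss sums gives $|\chi-\chi^\natural|\le\sqrt q$, so $\varrho(G)\le\sqrt q/k$. If the index of $C$ in $\mathbb F_q^\times$ is bounded, then for every CM type of a CM subfield of degree $2q$ the conjectured formula holds up to $O(\sqrt q\,\delta(E))$.
\end{example}

\section{Computations}\label{Scomputations}
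In \S\ref{Spolynomials} and \S\ref{Sprimes} we keep the notation of \S\ref{Swronskian}, and prove the estimate used there.

\subsection{Polynomials in the derivation}\label{Spolynomials}
Fix $p$ and $\sigma$, and choose parameters $t_1,\dots,t_g$ for the formal group of $\mc Y^\sigma$ over $\mc O_{\complex_p}$. The invariant differential operators on $\mc Y^\sigma$ form a commutative ring. It has a basis $(D_\alpha)$ dual to the monomials $t^\alpha$ under $(P,f)\mapsto(Pf)(0)$. For $P=\sum c_\alpha D_\alpha$ with $c_\alpha\in\complex_p$, put $v_p(P)=\min v_p(c_\alpha)$. Then $v_p(PP')\ge v_p(P)+v_p(P')$. Moreover, $P$ maps regular functions on open subsets of the model to functions divisible by a constant of valuation $v_p(P)$.

Let $\mf o$ be the closure of $\sigma\psi(\mc O_E)$ in $\complex_p$. Write $e_\sigma$ for its ramification index and $q_\sigma$ for the size of its residue field.

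\begin{lemma}\label{Lsmall}
Let $\epsilon>0$. There are monic polynomials $Q_j\in\complex_p[T]$ of each degree $j\ge0$ such that
$$v_p(Q_j(\partial^\sigma))\ge j\Big(v_p(\Omega_{p,\sigma})+\frac1{e_\sigma(q_\sigma-1)}-\epsilon\Big)-O(1).$$
\end{lemma}

\begin{proof}
Let $\mc D$ be the Banach algebra obtained by completing the ring of invariant differential operators over $\complex_p$ with respect to $v_p$. Let $\varphi:\mc D\to F$ be a bounded homomorphism to a complete valued extension of $\complex_p$. The series $f=\sum\varphi(D_\alpha)t^\alpha$ has coefficients in $\mc O_F$, and the multiplicativity of $\varphi$ says exactly that $f$ is a homomorphism from the formal group to $\hat{\mathbb G}_m$. By Cartier duality, such homomorphisms form the Tate module of the dual of the connected part of $\mc Y^\sigma[p^\infty]$, which is a quotient of $T_p(X^\sigma)$. So $f=e_u$ for some $u\in T_p(X^\sigma)$, and
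$$\varphi(\partial^\sigma)=(\partial^\sigma e_u)(0)\in\Omega_{p,\sigma}\,\mf o .$$

Let $\varpi$ be a uniformizer of $\mf o$, and let $R_k(T)=\prod_r(T-\Omega_{p,\sigma}r)$, where $r$ runs over representatives of $\mf o/\varpi^k$. For $1\le i\le k$, each element of $\mf o$ is congruent modulo $\varpi^i$ to exactly $q_\sigma^{k-i}$ of the representatives. Hence, for every $\varphi$,
$$v_p\big(\varphi(R_k(\partial^\sigma))\big)\ge q_\sigma^k\,v_p(\Omega_{p,\sigma})+\frac{q_\sigma^k-1}{e_\sigma(q_\sigma-1)} .$$
The spectral radius formula (\cite[Theorem 1.3.1]{Be}) states that $v_p(P^l)/l$ tends to $\min_\varphi v_p(\varphi(P))$ as $l\to\infty$. Taking $k$ large and then $l$ large, we find that $Q=R_k^l$ satisfies the required inequality for $j=\deg Q$, without the term $O(1)$. For general $j$, write $j=j_1\deg Q+j_0$ with $0\le j_0<\deg Q$, and take $Q_j=T^{j_0}Q^{j_1}$.
\end{proof}

Let $S$ be the finite set of primes that ramify in $K$ or for which some $v_p(\omega_\psi^\sigma)$ is nonzero. Outside $S$, we have a weaker bound that is uniform in $p$.

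\begin{lemma}\label{Llarge}
Let $p\notin S$. Then $v_p(\partial^\sigma)\ge0$. If $\Frob_p\,\sigma\psi\in\sigma\Phi\cup\{\sigma\psi\}$, then there are monic polynomials $Q_j$ of each degree $j$ with $v_p(Q_j(\partial^\sigma))\ge\lfloor j/p\rfloor$.
\end{lemma}

\begin{proof}
The first assertion follows from the definition of $S$. Let $\ol\partial$ be the reduction of $\partial^\sigma$. Since $p$ is unramified in $E$, the elements of $H_E$ have distinct reductions, and the Lie algebra of the special fiber of $\mc Y^\sigma$ is a direct sum of eigenlines indexed by $H_E\setminus\sigma\Phi$. The $p$th power $\ol\partial^{\,p}$ is again an invariant derivation. The $p$th power map is $p$-semilinear and commutes with endomorphisms, so $\ol\partial^{\,p}$ lies in the eigenspace for $\Frob_p\,\sigma\psi$. It is therefore zero if $\Frob_p\,\sigma\psi\in\sigma\Phi$, and a multiple of $\ol\partial$ if $\Frob_p\,\sigma\psi=\sigma\psi$.

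As $p$ is unramified in $K$, in both cases there is a polynomial $Q=T^p-rT$ with $v_p(Q(\partial^\sigma))\ge1$. Take $Q_j$ to be $Q^{\lfloor j/p\rfloor}$ times a power of $T$.
\end{proof}

\subsection{Sums over primes}\label{Sprimes}
Write $-Z(b,s)=\sum_k\Lambda_b(k)k^{-s}$, and let $\Lambda$ be the von Mangoldt function. The number $\Lambda_b(p^i)$ is $\log p$ times the average of $b$ over the coset of $\Frob_p^i$ modulo inertia. As $0\le b\le1$, we have $0\le\Lambda_b\le\Lambda$.

\begin{lemma}\label{Lfloor}
As $j\to\infty$, we have
$$\sum_k\Lambda_b(k)\lfloor j/k\rfloor=\beta(j\log j-j)-jZ(b-\beta,1)+o(j).$$
\end{lemma}

\begin{proof}
Put $\Lambda_0=\Lambda_b-\beta\Lambda$. Since $\sum_k\Lambda(k)\lfloor j/k\rfloor=\log j!$, it remains to treat $\Lambda_0$. The Chebotarev density theorem, with its classical error term, gives $\sum_{k\le x}\Lambda_0(k)=O(x/\log^2x)$. So $\sum_k\Lambda_0(k)/k$ converges, and by Abel's theorem its value is $-Z(b-\beta,1)$.

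It now suffices to show that $\sum_{k\le j}\Lambda_0(k)(j/k-\lfloor j/k\rfloor)=o(j)$. For fixed $\eta>0$, the terms with $k\le\eta j$ contribute $O(\eta j)$, by Chebyshev's bound. On the remaining range, the fractional part of $j/k$ has total variation $O(1/\eta)$, so partial summation bounds the contribution by $o(j)$. Let $\eta\to0$.
\end{proof}

\begin{proposition}\label{Ptotal}
Let $\epsilon>0$. There are monic polynomials $Q_{j,p,\sigma}\in\complex_p[T]$ of each degree $j$, with $v_p(Q_{j,p,\sigma}(\partial^\sigma))\ge0$ for $p\notin S$, such that
$$\avg_\sigma\sum_pv_p(Q_{j,p,\sigma}(\partial^\sigma))\log p\ \ge\ \beta(j\log j-j)+j\big(\nu_\psi-\mu(a)-Z(b-\beta,1)-\epsilon\big)-O(1).$$
\end{proposition}

\begin{proof}
Choose $B\ge\max S$ such that $\sum_{p>B}\frac{\log p}{p(p-1)}<\epsilon/3$. For $p\le B$, we use Lemma \ref{Lsmall}. A prime $\mf p$ of $E$ above $p$, with ramification index $e_{\mf p}$ and residue degree $f_{\mf p}$, is induced by $\sigma\psi$ for a proportion $e_{\mf p}f_{\mf p}/n$ of the $\sigma$. Hence
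$$\avg_\sigma\frac1{e_\sigma(q_\sigma-1)}=\frac1n\sum_{\mf p\mid p}\frac{f_{\mf p}}{p^{f_{\mf p}}-1}=Z_p(\pi_E/n,1).$$
By (\ref{Elocal}), we can arrange that the primes $p\le B$ contribute at least
$$j\Big(\nu_\psi-\mu(a)+\sum_{p\le B}Z_p(b,1)\log p-\frac\epsilon3\Big)-O(1).$$
Note that $jZ_p(b,1)\log p\ge\sum_i\Lambda_b(p^i)\lfloor j/p^i\rfloor$.

For $p>B$, we use the polynomials of Lemma \ref{Llarge} when its hypothesis holds, and $T^j$ otherwise. The hypothesis holds for a proportion $b(\Frob_p)$ of the $\sigma$, so $p$ contributes at least $\Lambda_b(p)\lfloor j/p\rfloor$.

The terms of $\sum_k\Lambda_b(k)\lfloor j/k\rfloor$ not yet accounted for have $k=p^i$ with $p>B$ and $i\ge2$, and they add up to at most $\epsilon j/3$. The proposition now follows from Lemma \ref{Lfloor}.
\end{proof}

\subsection{The size of $\delta(E)$}

\begin{lemma}\label{Ldelta}
For any CM field $E$ of degree $n$, we have
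\begin{equation}\label{Ezeros}
n\,\delta(E)=\frac12-\gamma+\sum_\rho\re\frac1{1-\rho},
\end{equation}
where $\rho$ runs over the nontrivial zeros of $\zeta_E$. At most one zero $\rho_0$ satisfies $|1-\rho_0|<1/(4\log d_E)$. It is real, and
$$\delta(E)\le38\log\rd(E)+\frac1{n(1-\rho_0)},$$
where the last term is omitted if there is no such zero. If $E$ is Galois, then $\rho_0$ is a zero of the zeta function of a quadratic subfield.
\end{lemma}

\begin{proof}
The assertions about the nature of $\rho_0$ are due to Stark (\cite[Lemma 3, Theorem 3]{St}). Put $u=\log d_E>1$. For real $s>1$, the Hadamard factorization gives
$$\sum_\rho\re\frac1{s-\rho}=\frac1{s-1}+\frac1s+\frac u2+\frac n2\Big(\frac{\Gamma'(s)}{\Gamma(s)}-\log2\pi\Big)+\frac{\zeta_E'(s)}{\zeta_E(s)} .$$
Letting $s\to1$ yields (\ref{Ezeros}). At $s=1+1/u$, the right hand side is at most $3u/2$. For this $s$ and for $\rho\ne\rho_0$, we have $|s-\rho|\le5|1-\rho|$, and hence $\re\frac1{1-\rho}\le25\re\frac1{s-\rho}$. The zeros other than $\rho_0$ thus contribute at most $75u/2$ to (\ref{Ezeros}). Since $\gamma>\frac12$, the bound follows.
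\end{proof}

\end{document}
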